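# BV is dense in BV^𝔸 only for gradients, and the closure of BV in BD

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lahti and Nguyen proved that BV is not norm dense in BD. We settle the density problem for every homogeneous constant-coefficient operator $\mathbb A$, of any order $k$, in every dimension $n\ge2$: the space $BV^k$ is dense in $BV^{\mathbb A}$ if and only if $\mathbb Au$ is equivalent to the full $k$-th derivative of a projection of $u$. In all other cases there is a function $u$ for which the entire measure $\mathbb Au\neq0$ is singular to $D^kv$ for every $v\in BV^k$. These examples attain the optimal trade-off between continuity and Hausdorff dimension. For elliptic operators we also identify the closure of $BV^k$ and bound the distance to it with sharp constants. In particular, a BD function on a bounded Lipschitz domain is a norm limit of BV functions if and only if its strain vanishes on purely unrectifiable sets.

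## 1. Introduction

Let $n\ge2$ and $k\ge1$. Let $V,W$ be Euclidean spaces, let $\mathcal S$ be the space of symmetric $k$-tensors on $\mathbb R^n$, and write $\eta^k=\eta\otimes\dots\otimes\eta$. Every homogeneous constant-coefficient operator of order $k$ has the form
$$\mathbb Au=A(D^ku),\qquad A:V\otimes\mathcal S\to W\ \text{ linear}.$$
For open $\Omega\subset\mathbb R^n$, the space $BV^{\mathbb A}(\Omega)$ consists of those $u\in L^1(\Omega;V)$ for which $\mathbb Au$ is a finite measure. Its norm is $\|u\|_{L^1}+|\mathbb Au|(\Omega)$. The choice $\mathbb A=D^k$ gives $BV^k(\Omega;V)$, and the symmetric gradient $\mathbb A=E$ gives $BD(\Omega)$. We write $\mathbb A^su$ for the part of $\mathbb Au$ that is singular to $\mathcal L^n$.

The operator is *elliptic* if $A(b\otimes\eta^k)\ne0$ whenever $b,\eta\neq0$. We say that it is *of gradient type* if $\ker A=V_0\otimes\mathcal S$ for some subspace $V_0\subset V$. An elliptic operator is of gradient type exactly when $A$ is injective.

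### Previous results

Ornstein's non-inequality [O] implies that $BV\ne BD$. Kirchheim and Kristensen [KK] gave a general form of this non-inequality. On bounded Lipschitz domains, the norm closure of BV in BD contains SBD, by results of Dal Maso–Toader [DT] and Crismale [Cr].

Lahti and Nguyen [LN] proved that this closure is not all of BD. They construct a continuous $u\in BD((0,1)^2)$ with continuous absolutely continuous strain and with $E^su=2(e_1\odot e_2)\,\nu_1\otimes\nu_2$, where the $\nu_i$ are singular Riesz products. They show that $|E(u-v)|((0,1)^2)\ge\sqrt2$ for all $v\in BV$, and deduce non-density on every nonempty open subset of $\mathbb R^n$.

In related work, Caroccia [Ca] characterizes BV itself inside $BV^{\mathbb A}$ for first-order $\mathbb C$-elliptic operators. To my knowledge, neither a classification of the operators for which density holds nor a description of the closure of BV in BD was known.

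### New results

Call a Borel set $Z\subset\mathbb R^n$ **$k$-null** if $|D^kf|(Z)=0$ for every $f\in BV^k(\mathbb R^n)$. Using cutoffs, one then has $|D^kv|(Z\cap\Omega)=0$ for all $v\in BV^k(\Omega;V)$. Such sets are Lebesgue null, and the class is closed under countable unions.

A Borel set is $1$-null if and only if it is *purely unrectifiable*, meaning that it meets every Lipschitz hypersurface in an $\mathcal H^{n-1}$-null set. One direction follows from the coarea formula and De Giorgi's rectifiability theorem [AFP]. For the other, take $f$ to be a cutoff times the indicator of a Lipschitz subgraph.

Throughout, fix a continuous, concave, increasing modulus $\omega$ with $\omega(0)=0$, and a continuous nondecreasing gauge $h\geq 0$, such that
$$r=o(\omega(r)),\qquad h(r)=o\big(r^{n-1}\omega(r)\big)\qquad(r\to0).\tag{1}$$
Let $\mathcal H^h$ be the Hausdorff measure with gauge $h$, and put
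$$\|u\|_\omega=\|u\|_{C^{k-1}}+\sup_{x\ne y}\frac{|D^{k-1}u(x)-D^{k-1}u(y)|}{\omega(|x-y|)} .$$

**Theorem A (classification).** *Let $\Omega\subset\mathbb R^n$ be open and nonempty. Then $BV^k(\Omega;V)$ is dense in $BV^{\mathbb A}(\Omega)$ if and only if $\mathbb A$ is of gradient type.*

*If $\mathbb A$ is not of gradient type, there is a compactly supported $u\in BV^{\mathbb A}(\Omega)$ with $\|u\|_\omega<\infty$ such that $\mathbb Au$ is nonzero and is concentrated on a $k$-null set $Z$ with $\mathcal H^h(Z)=0$. In particular,*
$$|\mathbb A(u-v)|(\Omega)=|\mathbb Au|(\Omega)+|\mathbb Av|(\Omega)\qquad\text{for all }v\in BV^k(\Omega;V).$$

No ellipticity or constant-rank condition is assumed. Neither $o$ in (1) can be replaced by $O$; see Section 7.

**Theorem B (closure and distance).** *Let $\mathbb A$ be elliptic. Suppose that $\Omega=\mathbb R^n$, or that $k=1$ and $\Omega$ is a bounded Lipschitz domain. For $u\in BV^{\mathbb A}(\Omega)$ put*
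$$\mathfrak n(u)=\sup\{|\mathbb Au|(Z):Z\subset\Omega\text{ is $k$-null}\}.$$
*Then, in the norm of $BV^{\mathbb A}(\Omega)$,*
$$\mathfrak n(u)\le\operatorname{dist}\big(u,BV^k(\Omega;V)\big)\le2\,\mathfrak n(u).$$
*On $\mathbb R^n$, both constants are optimal whenever $A$ is not injective.*

**Corollary C (bounded deformation).** *Let $\Omega$ be a bounded Lipschitz domain.*

1. *A function $u\in BD(\Omega)$ lies in the norm closure of BV if and only if $|Eu|$ vanishes on every purely unrectifiable Borel set.*
2. *For every $\alpha\in(0,1)$ there is a nonzero $u\in C_c^{0,\alpha}(\Omega;\mathbb R^n)\cap BD(\Omega)$ whose entire strain is concentrated on a purely unrectifiable set of Hausdorff dimension $n-1+\alpha$. There is a continuous example with dimension $n-1$. These dimensions are the least possible.*
3. *For all nonzero $a,b\in\mathbb R^n$, including $a=b$, there is a compactly supported $u\in BD(\Omega)$ with $\|u\|_\omega<\infty$ and $E^su=(a\odot b)\mu$, where $\mu$ is a probability measure on a purely unrectifiable, $\mathcal H^h$-null set.*

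Part 3 with $a=2e_1$, $b=e_2$ recovers the gap $\sqrt2$ of [LN]. By [DR], the matrices $a\odot b$ exhaust the possible directions of a singular strain.

### Method

The construction of [LN] uses the fact that $e_1\odot e_2$ is produced by plane waves in two different directions. This fails for $a\odot a$. For the trace-free gradient in dimension $n\ge3$, it fails for every nonzero value of the symbol.

We instead tilt the direction of concentration $m$ times by random amounts of size $1/m$. The first-order cost of each tilt is hidden in $\ker A$ by an Ornstein-type martingale. A bounded test field, built alongside, records the sum of the absolute values of the tilts and thereby detects a $k$-null set.

The two main external inputs are the convexity theorem of [KK] and the structure theorem of [DR], both stated below. The passage from martingales to lacunary frequencies is a classical device; compare Bourgain [B]. The minimax argument in Lemma 1 is in the spirit of Rainwater's lemma [R]. Oscillations with square-summable but nonsummable amplitudes are used to construct metric currents in [NF], which also reports a related construction announced by Máthé.

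**Notation.** We identify $\mathcal S^*$ with the space $\mathcal P$ of homogeneous polynomials of degree $k$, through $\langle\Theta,\eta^k\rangle=\Theta(\eta)$. Thus $\langle\Theta,D^kf\rangle=\Theta(D)f$. For $K\in V\otimes\mathcal S$, contraction gives $\langle\Theta,K\rangle\in V$. Expectation is denoted by $\mathbf E$. We use the standard facts that $BV^k\subset W^{k-1,1}_{\rm loc}$ and that $\|\partial^\alpha f\|_{BV(\mathbb R^n)}\le C\|f\|_{BV^k(\mathbb R^n)}$ for $|\alpha|<k$.

## 2. Detecting $k$-null sets

Let
$$\mathcal B=\{D^kf+g\mathcal L^n:\ \|f\|_{BV^k(\mathbb R^n)}\le1,\ \|g\|_{BV(\mathbb R^n;\mathcal S)}\le1\}.$$
This set of measures is convex and symmetric. It is weak* compact by BV compactness and lower semicontinuity. For $\Psi\in C_c(\mathbb R^n;\mathcal P)$ put
$$[\Psi]=\sup_{\gamma\in\mathcal B}\int\langle\Psi,d\gamma\rangle .$$

**Lemma 1.** *For a finite positive measure $\mu$ on $\mathbb R^n$, the following are equivalent.*

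- *(a) $\mu$ is concentrated on a $k$-null set.*
- *(b) $\mu\perp|D^kf|$ for every $f\in BV^k(\mathbb R^n)$.*
- *(c) For each $\Theta$ in a basis of $\mathcal P$, there are uniformly bounded $\Psi_j\in C_c(\mathbb R^n;\mathcal P)$ with $[\Psi_j]\to0$ and $\int|\Psi_j-\Theta|\,d\mu\to0$.*

*Proof.* Clearly (a) implies (b).

Assume (b). Taking $f$ to be a Gaussian gives $\mu\perp\mathcal L^n$, so $\mu$ is singular to every $\gamma\in\mathcal B$. For $\psi\in C_c(\mathbb R^n;[0,1])$ and $\gamma\in\mathcal B$ put
$$I(\psi,\gamma)=\int\psi\,\langle\Theta,d\gamma\rangle+\int(1-\psi)\,d\mu .$$
Mutual singularity gives $\inf_\psi I(\psi,\gamma)\le0$ for each $\gamma$. The function $I$ is affine and continuous in each variable, and $\mathcal B$ is compact. The minimax theorem therefore gives
$$\inf_\psi\Big([\psi\Theta]+\int(1-\psi)\,d\mu\Big)=\inf_\psi\sup_\gamma I=\sup_\gamma\inf_\psi I\le0 .$$
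This proves (c), with $\Psi_j=\psi_j\Theta$.

Assume (c). After passing to a subsequence, the Borel set $Z_\Theta=\{x:\Psi_j(x)\to\Theta\}$ has full $\mu$-measure. Let $f\in BV^k(\mathbb R^n)$ and $\varphi\in C_c^\infty$. By the Leibniz rule, $\varphi D^kf-D^k(\varphi f)$ is a BV function. So $\varphi D^kf$ is a multiple of an element of $\mathcal B$, and
$$\int\varphi\,\langle\Psi_j,dD^kf\rangle\to0 .$$
By uniform boundedness this extends to all $\varphi\in L^1(|D^kf|)$. Take $\varphi$ to be the indicator of any Borel subset of $Z_\Theta$. Dominated convergence shows that $\Theta(D)f$ vanishes on that subset. Hence the intersection of the sets $Z_\Theta$ over the basis is $k$-null, and it carries $\mu$. ∎

## 3. The martingale construction

A *tree* is a finite probability space with a filtration $\mathcal F_0\subset\dots\subset\mathcal F_J$, running from the trivial to the full $\sigma$-algebra, together with *directions* $\eta_j\in\mathbb R^n\setminus\{0\}$, where $\eta_j$ is $\mathcal F_{j-1}$-measurable. Write $d_jX=\mathbf E(X|\mathcal F_j)-\mathbf E(X|\mathcal F_{j-1})$.

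A *block* consists of random variables $M\in V\otimes\mathcal S$, $\Phi\in\mathcal P$ and $\rho\ge0$ on a tree such that
$$\mathbf EM=0,\quad \mathbf E\Phi=0,\quad \mathbf E\rho=1,\qquad d_jM\in V\otimes\eta_j^k,\quad (d_j\Phi)(\eta_j)=0\quad\text{for all }j.\tag{2}$$
In Section 4, $M$ will become a $k$-th derivative, $\Phi$ a test field, and $\rho$ a factor in a Riesz-type product.

A vector $P=A(a\otimes\xi^k)$, with $\xi\ne0$, is **attainable** if the following holds. For every $\Theta\in\mathcal P$ there is a constant $C_\Theta$ such that, for every $\delta>0$, some block satisfies
$$|\Phi|\le C_\Theta,\qquad \mathbf E|AM-(\rho-1)P|<\delta,\qquad \mathbf E\big(\rho\,|\Phi-\Theta|\big)<\delta .\tag{3}$$
It is essential that $C_\Theta$ does not depend on $\delta$. If $P$ is attainable, so is $-P$.

### 3.1. Algebra

Call $q\in\mathcal P$ *split* if it is a product of $k$ nonzero, pairwise nonproportional real linear forms. A *simple zero* of $q$ is a vector $\xi\neq0$ with $q(\xi)=0$ and $\nabla q(\xi)\ne0$. The simple zeros of a split polynomial are dense in each of its $k$ hyperplanes. A polynomial vanishing at all of them is therefore divisible by each linear factor. Hence
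$$\Theta\in\mathcal P\text{ vanishes at all simple zeros of }q\quad\Longrightarrow\quad\Theta\in\mathbb Rq.\tag{4}$$

Let $V_1=\operatorname{span}\{\langle\Theta,K\rangle:\Theta\in\mathcal P,\ K\in\ker A\}$. Then $\ker A\subset V_1\otimes\mathcal S$. If $\mathbb A$ is not of gradient type, the inclusion is strict, so $A(V_1\otimes\mathcal S)\ne0$.

**Lemma 2.** *The vectors*
$$A\big(\langle q,K\rangle\otimes\xi^k\big),\qquad K\in\ker A,\quad q\text{ split},\quad \xi\text{ a simple zero of }q,\tag{5}$$
*span $A(V_1\otimes\mathcal S)$.*

*Proof.* Let $\lambda\in W^*$ annihilate these vectors, and fix $K\in\ker A$. Define a linear map $L:\mathcal P\to\mathcal P$ by
$$(L\Theta)(\eta)=\lambda\big(A(\langle\Theta,K\rangle\otimes\eta^k)\big).$$
By (4), every split polynomial is an eigenvector of $L$. By continuity, so is every product of $k$ nonzero linear forms. These products form a connected set, because $n\ge2$. The eigenvalue is continuous on this set and takes finitely many values, so it is constant. The products span $\mathcal P$, so $L$ is a multiple of the identity.

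Computing in dual bases of $\mathcal P$ and $\mathcal S$ gives $\operatorname{tr}L=\lambda(AK)=0$. Hence $L=0$. As $K$ was arbitrary, $\lambda$ annihilates $A(V_1\otimes\mathcal S)$. ∎

### 3.2. An Ornstein martingale with restricted directions

We use the following consequence of [KK, Theorem 1.1].

> Let $H$ be a finite-dimensional real vector space, and let $\mathcal D=\mathbb R\mathcal D$ be a cone spanning $H$. If $f:H\to\mathbb R$ is positively $1$-homogeneous and convex along every line with direction in $\mathcal D$, then $f$ has a linear minorant.

Fix a split polynomial $q$. A *$q$-martingale* is a mean-zero variable $X\in V\otimes\mathcal S$ on a tree such that $q(\eta_j)=0$ and $d_jX\in V\otimes\eta_j^k$ for all $j$.

**Lemma 3.** *Let $Y\in V\otimes\mathcal S$ satisfy $\langle q,Y\rangle=0$, and let $\varepsilon>0$. There are a $q$-martingale $X$ and a symmetrically distributed real variable $p$ on the same tree with*
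$$\mathbf E|p|=1,\qquad \mathbf E|X-pY|<\varepsilon .$$

*Proof.* If $Y=0$, take $X=0$ and let $p$ be a fair sign. Assume $Y\neq0$. By (4), the cone $\mathcal D=\{b\otimes\eta^k:b\in V,\ q(\eta)=0\}$ spans $H=\{x:\langle q,x\rangle=0\}$. Choose a linear form $\pi$ on $H$ with $\pi(Y)=1$, and set
$$g(x)=|x-\pi(x)Y|-\varepsilon|\pi(x)| .$$

Suppose that $\mathbf Eg(X)\ge0$ for all $q$-martingales $X$. Put $f(x)=\inf_X\mathbf Eg(x+X)$. Then $-\operatorname{Lip}(g)|x|\le f(x)\le g(x)$, and $f$ is positively $1$-homogeneous. It is convex along directions in $\mathcal D$: make one mean-zero step in such a direction, and follow it by a nearly optimal $q$-martingale on each of the two branches. So there is a linear $l\le f\le g$. This gives the contradiction
$$0=l(Y)+l(-Y)\le g(Y)+g(-Y)=-2\varepsilon .$$

Hence $\mathbf Eg(X)<0$ for some $X$. Set $p=\pi(X)$ and rescale so that $\mathbf E|p|=1$. To make $p$ symmetric, multiply $(X,p)$ by an independent fair sign, revealed in an additional first step. ∎

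### 3.3. The main block

**Proposition 4.** *Every vector in (5) is attainable.*

*Proof.* Let $a=\langle q,K\rangle$ and $P=A(a\otimes\xi^k)$.

**Step 1: Set-up.** Choose $s\in\mathbb R^n$ with $s\cdot\nabla q(\xi)=1$. Since $\xi\cdot\nabla q(\xi)=kq(\xi)=0$, the vectors $s$ and $\xi$ are independent. Choose a linear form $\ell$ with $\ell(\xi)=1$ and $\ell(s)=0$. The shears $G_\tau\eta=\eta+\tau\ell(\eta)s$ form a one-parameter group. They act on $V\otimes\mathcal S$ by $G_\tau(b\otimes\eta^k)=b\otimes(G_\tau\eta)^k$. Put
$$\xi_\tau=\xi+\tau s,\qquad R_\tau=a\otimes\xi_\tau^k,\qquad T=\tfrac{d}{d\tau}R_\tau\big|_{\tau=0},\qquad q_\tau=q\circ G_{-\tau},\qquad \Lambda=\ell^k .$$
Then $\Lambda(\xi_\tau)=1$ for all $\tau$, and $\langle q,T\rangle=a$. So $Y=T-K$ satisfies
$$\langle q,Y\rangle=0,\qquad AY=AT .$$

We first prove (3) for $\Theta=\Lambda$. Fix $\varepsilon>0$ and take $(X,p)$ from Lemma 3. Below, $m\to\infty$ with $(X,p)$ fixed. Implied constants may depend on $(X,p)$ but not on $m$.

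**Step 2: Definition of the block.** Take copies $(X_j,p_j)$ of $(X,p)$ and fair signs $\beta_j$, for $1\le j\le m$, all independent. Put $\tau_0=0$, $\rho_0=1$, and
$$\tau_j=\frac1m\sum_{i\le j}p_i,\qquad \rho_j=\prod_{i\le j}(1+\beta_i),\qquad \sigma_j=\operatorname{sign}p_j,$$
$$y_j=q_{\tau_{j-1}}(\xi_{\tau_j})=q\Big(\xi+\frac{p_j}{m}s\Big)=\frac{p_j}m+O(m^{-2}).$$
Here $\operatorname{sign}0=0$, so $\mathbf E\sigma_j=\mathbf Ep_j=0$. Starting from $c_0=0$, define recursively
$$\kappa_j=\mathbf 1_{\{|\tau_{j-1}|\le1,\ |c_{j-1}|\le2\}},\qquad c_j=c_{j-1}+\kappa_j\sigma_jy_j .$$
Finally, set $\rho=\rho_m$ and
$$M=\sum_{j=1}^m\rho_{j-1}\Big(\frac1mG_{\tau_{j-1}}X_j+\beta_jR_{\tau_j}\Big),$$
$$\Phi=\sum_{j=1}^m\mathbf 1_{\{\rho_{j-1}>0\}}\,\kappa_j\sigma_j\Big(q_{\tau_{j-1}}-\beta_j\big(q_{\tau_{j-1}}-y_j\Lambda\big)\Big).$$

The tree has $m$ rounds. In round $j$ we first reveal the $j$-th copy of the tree of $X$, replacing each of its directions $\eta$ by $G_{\tau_{j-1}}\eta$. We then reveal $\beta_j$, with direction $\xi_{\tau_j}$.

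The $j$-th summands of $M$ and $\Phi$ have conditional mean zero at the start of round $j$. During the first part of that round, the differences of $M$ lie in $V\otimes(G_{\tau_{j-1}}\eta)^k$. Those of $\Phi$ are multiples of $q_{\tau_{j-1}}$, which vanishes at $G_{\tau_{j-1}}\eta$ because $q(\eta)=0$. When $\beta_j$ is revealed, the difference of $M$ is a multiple of $a\otimes\xi_{\tau_j}^k$. That of $\Phi$ is a multiple of $q_{\tau_{j-1}}-y_j\Lambda$, which vanishes at $\xi_{\tau_j}$. Thus (2) holds.

**Step 3: The error in $AM$.** Since $\rho_{j-1}\beta_j=\rho_j-\rho_{j-1}$, summation by parts gives
$$M-(\rho-1)R_0=\rho_m(R_{\tau_m}-R_0)+\sum_{j=1}^m\rho_{j-1}\Big(\frac1mG_{\tau_{j-1}}X_j-R_{\tau_j}+R_{\tau_{j-1}}\Big).$$
We have $|\tau_j|\le\max|p|$. By Taylor's formula, $R_{\tau_m}-R_0=O(|\tau_m|)$, and the last bracket equals
$$\frac1m(X_j-p_jT)+O\Big(\frac{|\tau_{j-1}|}m+\frac1{m^2}\Big).$$
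Moreover $A(X_j-p_jT)=A(X_j-p_jY)$ and $\mathbf E|\tau_j|\le(\mathbf Ep^2/m)^{1/2}$. Each $\rho_j$ has mean one and is independent of all the pairs $(X_i,p_i)$. Therefore
$$\mathbf E|AM-(\rho-1)P|\le\|A\|\varepsilon+O(m^{-1/2}).\tag{6}$$

**Step 4: The test field.** Take $m$ so large that $|y_j|\le1$. Then $|c_j|\le3$ for all $j$. If every $\beta_j$ equals $1$, then $\Phi=c_m\Lambda$. Otherwise, if $j$ is the first index with $\beta_j=-1$, then
$$\Phi=c_{j-1}\Lambda+\kappa_j\sigma_j(2q_{\tau_{j-1}}-y_j\Lambda).$$
In both cases
$$|\Phi|\le4|\Lambda|+2\max_{|\tau|\le1}|q_\tau| ,\tag{7}$$
a bound independent of $\varepsilon$ and $m$.

By Kolmogorov's maximal inequality, $\max_j|\tau_j|\to0$ in probability. Also, uniformly in $j\le m$,
$$\sum_{i\le j}\sigma_iy_i=\frac1m\sum_{i\le j}|p_i|+O(m^{-1}),$$
and $\frac1m\sum_{i\le m}|p_i|\to1$ in probability. So with probability tending to one, all $\kappa_j$ equal $1$, and $c_m\to1$ in probability. The variable $c_m$ is bounded and independent of $\rho$. Hence
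$$\mathbf E(\rho|\Phi-\Lambda|)=|\Lambda|\,\mathbf E|c_m-1|\to0 .\tag{8}$$
Choosing first $\varepsilon$ small and then $m$ large, we obtain (3) for $\Theta=\Lambda$ from (6)–(8).

**Step 5: General $\Theta$.** Add one more independent fair sign $\beta$, with direction $\xi$, and put
$$M'=M+\beta\rho R_0,\qquad \rho'=(1+\beta)\rho,\qquad \Phi'=\Theta(\xi)\Phi+\beta\big(\Theta-\Theta(\xi)\Lambda\big).$$
This is a block, and $\Phi'$ is bounded independently of $\varepsilon$ and $m$. Moreover $AM'-(\rho'-1)P=AM-(\rho-1)P$ and $\mathbf E(\rho'|\Phi'-\Theta|)=|\Theta(\xi)|\,\mathbf E(\rho|\Phi-\Lambda|)$. ∎

## 4. From blocks to functions

Concavity and monotonicity give $\min(1,t/r)\le\omega(t)/\omega(r)$. So for $w\in C_c^\infty$ and every $r>0$,
$$\|w\|_\omega\le\|w\|_{C^{k-1}}+\frac{2\|D^{k-1}w\|_\infty+r\|D^kw\|_\infty}{\omega(r)} .\tag{9}$$

**Lemma 5.** *Let $P=A(a\otimes\xi^k)$ be attainable. Let $0\le F\in C_c^\infty(\mathbb R^n)$, let $\varepsilon>0$, and let $\mathcal T\subset C(\mathbb R^n)$ be finite. There are smooth functions $F'\ge0$ and $w:\mathbb R^n\to V$, supported in $\operatorname{supp}F$, such that*
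$$\|w\|_\omega<\varepsilon,\qquad\|\mathbb Aw-(F'-F)P\|_{L^1}<\varepsilon,\qquad\Big|\int\psi\,(F'-F)\,dx\Big|<\varepsilon\quad(\psi\in\mathcal T).\tag{10}$$
*In addition, either one of the following can be arranged.*

- *(a) For a given $\Theta\in\mathcal P$, there is $\Psi\in C_c(\mathbb R^n;\mathcal P)$ with $|\Psi|\le C_\Theta$, $[\Psi]<\varepsilon$ and $\int|\Psi-\Theta|F'\,dx<\varepsilon$.*
- *(b) The set $\operatorname{supp}F'$ is covered by sets of diameters $r_i<\varepsilon$ with $\sum_i h(r_i)<\varepsilon$.*

*Proof of (a).* Take a block satisfying (3) with $\delta\int F<\varepsilon$.

*Reduction to a smooth block on a torus.* Refine the filtration so that only one atom is split at each step. The directions $\eta_1,\dots,\eta_J$ can then be taken deterministic. Realize the tree on $\mathbb T^J=(\mathbb R/\mathbb Z)^J$, deciding the $j$-th splitting by a partition of the coordinate $\theta_j$ into intervals of the appropriate lengths. Then (2) holds for the coordinate filtration.

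Now convolve $M,\Phi,\rho$ with a smooth nonnegative approximate identity. Convolution commutes with the operators $d_j$, so it preserves (2). It also preserves $\rho\geq0$ and $|\Phi|\le C_\Theta$. The strict inequalities in (3) persist by bounded $L^1$ convergence. We may therefore assume that $M,\Phi,\rho$ are smooth.

*Definition of the functions.* Write $d_jM=b_j(\theta_1,\dots,\theta_j)\otimes\eta_j^k$. Since $b_j$ has mean zero in $\theta_j$, there is a smooth periodic $U_j(\theta_1,\dots,\theta_j)$ with $\partial_{\theta_j}^kU_j=b_j$. For large $N$ put
$$N_j=N^{3^j}\quad(0\le j\le J),\qquad\theta^N(x)=(N_j\,\eta_j\cdot x)_{j=1}^J .$$
Choose $\chi\in C_c^\infty(\mathbb R^n;[0,1])$ equal to $1$ on $\operatorname{supp}F$, and set
$$w=F\sum_jN_j^{-k}U_j(\theta^N),\qquad F'=F\rho(\theta^N),\qquad\Psi=\chi\,\Phi(\theta^N).$$
The Leibniz and chain rules give, uniformly in $x$,
$$\|w\|_{C^{k-1}}=O(1/N),\qquad D^kw=F\,M(\theta^N)+O(1/N).$$
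By (9) with $r=1/N$, and by (1), we get $\|w\|_\omega\to0$.

For $G\in C(\mathbb T^J)$ and $\varphi\in L^1(\mathbb R^n)$,
$$\int\varphi\,G(\theta^N)\,dx\longrightarrow\mathbf EG\int\varphi\,dx .$$
For characters this is the Riemann–Lebesgue lemma, and the general case follows by uniform approximation. Apply it to $G=|AM-(\rho-1)P|$, to $G=\rho$, and to $G=\rho|\Phi-\Theta|$. For large $N$ this gives everything except $[\Psi]<\varepsilon$.

*Proof that $[\Psi]\to0$.* Let $\phi(\theta_1,\dots,\theta_j)$ be smooth with mean zero in $\theta_j$, and let $\tilde\chi\in C_c^\infty$. We claim that
$$\Big|\int\tilde\chi\,\phi(\theta^N)\,g\,dx\Big|\le C\frac{N_{j-1}}{N_j}\|g\|_{BV}\qquad\text{for all }g\in BV(\mathbb R^n),\tag{11}$$
with $C$ independent of $N$ and $g$. Indeed, write $\phi=\partial_{\theta_j}\tilde\phi$ with $\tilde\phi$ smooth and periodic. Then
$$\phi(\theta^N)=\frac{\eta_j\cdot\nabla\big(\tilde\phi(\theta^N)\big)}{N_j|\eta_j|^2}+O\Big(\frac{N_{j-1}}{N_j}\Big),$$
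and one integration by parts gives (11). Since $\Phi=\sum_jd_j\Phi$, this controls the terms $g\mathcal L^n$ in $\mathcal B$.

Because $(d_j\Phi)(\eta_j)=0$, the polynomial $d_j\Phi$ is a finite sum of terms
$$\zeta\mapsto\phi(\theta_1,\dots,\theta_j)\,(t\cdot\zeta)\,Q(\zeta).$$
Here $\phi$ is as in (11), $t\perp\eta_j$ is a fixed vector, and $Q$ is a fixed homogeneous polynomial of degree $k-1$. For $f\in BV^k(\mathbb R^n)$, such a term contributes to $\int\langle\Psi,dD^kf\rangle$ the amount
$$-\int\Big((t\cdot\nabla\chi)\,\phi(\theta^N)+\chi\sum_{i<j}N_i\,(t\cdot\eta_i)\,(\partial_{\theta_i}\phi)(\theta^N)\Big)\,Q(D)f\,dx .$$
The index $i=j$ is absent because $t\perp\eta_j$. Each $\partial_{\theta_i}\phi$ still has mean zero in $\theta_j$. By (11) with $g=Q(D)f$, the contribution has absolute value at most
$$C\,\frac{N_{j-1}^2}{N_j}\,\|f\|_{BV^k}\le \frac CN\|f\|_{BV^k}.$$
Thus $[\Psi]=O(1/N)$.

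*Proof of (b).* We may assume $|\xi|=1$. By (1), the quantity $\vartheta(r)=(r+r^{1-n}h(r))/\omega(r)$ tends to $0$ as $r\to0$. Put $N=1/(\omega(r)\sqrt{\vartheta(r)})$. Then
$$N\to\infty,\qquad N\omega(r)\to\infty,\qquad Nr\to0,\qquad Nr^{1-n}h(r)\to0 .$$
Let $\varrho$ be smooth and $1$-periodic, with mean $1$, support in $\mathbb Z+[0,Nr]$, and $0\le\varrho\le2/(Nr)$. Let $U$ be the periodic mean-zero solution of $U^{(k)}=\varrho-1$. Then $|U^{(i)}|\le2$ for $i<k$. Set
$$F'=F\,\varrho(N\xi\cdot x),\qquad w=N^{-k}F\,U(N\xi\cdot x)\,a .$$
We have
$$\|w\|_{C^{k-1}}=O(1/N),\qquad D^kw=(F'-F)\,a\otimes\xi^k+O(1/N),\qquad\|D^kw\|_\infty=O\big(1/(Nr)\big).$$
By (9), $\|w\|_\omega=O(1/(N\omega(r)))\to0$. The second condition in (10) is immediate. The third holds because $\psi F$ is uniformly continuous and $\varrho(N\,\cdot)\geq0$ has mean one on each interval of length $1/N$.

Finally, $\operatorname{supp}F'$ lies in a fixed ball and in $O(N)$ slabs of thickness $r$. It is therefore covered by $O(Nr^{1-n})$ sets of diameter at most $r$. This gives (b) for small $r$. ∎

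**Proposition 6.** *Let $P$ be attainable, $0\le F\in C_c^\infty(\mathbb R^n)$ and $\varepsilon>0$. There are a function $u$, a function $e\in L^1(\mathbb R^n;W)$ and a finite positive measure $\mu$, all supported in $\operatorname{supp}F$, such that*
$$\mathbb Au=P\mu+(e-FP)\mathcal L^n,\qquad\|u\|_\omega\le\varepsilon,\quad\|e\|_{L^1}\le\varepsilon,\quad\Big|\mu(\mathbb R^n)-\int F\,dx\Big|\le\varepsilon .$$
*The measure $\mu$ is concentrated on a $k$-null set, and $\mathcal H^h(\operatorname{supp}\mu)=\mathcal L^n(\operatorname{supp}\mu)=0$.*

*Proof.* Replacing $h(r)$ by $h(r)+r^n$ preserves (1), so we may assume that $\mathcal H^h$-null sets are Lebesgue null. Let $(\psi_i)$ be dense in $C_0(\mathbb R^n)$. Let $(\Theta_j)_{j\text{ odd}}$ run through a basis of $\mathcal P$, taking each value infinitely often.

Put $F_0=F$ and $\varepsilon_j=2^{-j}\varepsilon$. Obtain $F_j$ and $w_j$ from $F_{j-1}$ by Lemma 5, with tolerance $\varepsilon_j$. For odd $j$ use (a) with $\Theta_j$, which also yields a field $\Psi_j$. For even $j$ use (b). At step $j$ take
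$$\mathcal T=\{1,\psi_1,\dots,\psi_j\}\cup\{|\Psi_i-\Theta_i|:\ i<j,\ i\text{ odd}\}.$$

The measures $F_j\mathcal L^n$ have bounded masses and nested compact supports, and their integrals against each $\psi_i$ converge. So they converge, against every continuous function, to a measure $\mu$ with the stated mass. Since $\operatorname{supp}\mu\subset\operatorname{supp}F_j$ for all $j$, the even steps give $\mathcal H^h(\operatorname{supp}\mu)=0$. For odd $i$,
$$|\Psi_i|\le C_{\Theta_i},\qquad[\Psi_i]<\varepsilon_i,\qquad\int|\Psi_i-\Theta_i|\,d\mu\le\sum_{j\ge i}\varepsilon_j .$$
By Lemma 1, $\mu$ is concentrated on a $k$-null set.

Set $u=\sum_jw_j$ and $e=\sum_j\big(\mathbb Aw_j-(F_j-F_{j-1})P\big)$. By (10), these series converge in $\|\cdot\|_\omega$ and in $L^1$ respectively, with the stated bounds. Telescoping gives the formula for $\mathbb Au$. ∎

**Proposition 7.** *Suppose that the attainable vectors span $\operatorname{Im}A$. Let $O\subset\mathbb R^n$ be bounded and open, and let $g\in L^1(O;\operatorname{Im}A)$. There is a function $u$, vanishing outside $O$, with $\|u\|_\omega\le1$ and*
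$$\mathbb Au=g\mathcal L^n+\nu\quad\text{in }\mathbb R^n,$$
*where $\nu$ is a finite measure concentrated on a $k$-null, $\mathcal H^h$-null subset of $O$.*

*Proof.* We may assume $g\ne0$. Let $P_1,\dots,P_{2d}$ list an attainable basis of $\operatorname{Im}A$ together with its negatives. Approximating the positive and negative parts of the coordinates of $g$, we find $0\le F_i\in C_c^\infty(O)$ with
$$\Big\|g+\sum_iF_iP_i\Big\|_{L^1}\le\tfrac14\|g\|_{L^1},\qquad\sum_i\int F_i\,dx\le C\|g\|_{L^1},$$
where $C$ depends only on the basis. Apply Proposition 6 to each pair $(P_i,F_i)$ with a small tolerance, and add the results. We obtain $u_1$, supported in $O$, with
$$\mathbb Au_1=(g-g_1)\mathcal L^n+\nu_1,\quad\|u_1\|_\omega\le\tfrac12,\quad\|g_1\|_{L^1}\le\tfrac12\|g\|_{L^1},\quad|\nu_1|(\mathbb R^n)\le C'\|g\|_{L^1}.$$
Here $\nu_1$ is concentrated on a $k$-null, $\mathcal H^h$-null subset of $O$. Also $g_1\in L^1(O;\operatorname{Im}A)$, since $\mathbb Au_1$ takes values in $\operatorname{Im}A$.

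Repeat with $g_1$ in place of $g$, and so on, requiring $\|u_j\|_\omega\le2^{-j}$ and stopping if some $g_j$ vanishes. Then $u=\sum_j u_j$ and $\nu=\sum_j\nu_j$ have the stated properties. ∎

## 5. Proof of Theorem A

Suppose that $\ker A=V_0\otimes\mathcal S$. Decompose $u\in BV^{\mathbb A}(\Omega)$ as $u'+u''$, with values in $V_0^\perp$ and $V_0$ respectively. The map $A$ is injective on $V_0^\perp\otimes\mathcal S$, so $u'\in BV^k$. On $V_0$-valued functions the $BV^{\mathbb A}$ norm is the $L^1$ norm, so $u''$ is a limit of functions in $C_c^\infty(\Omega;V_0)$. This proves density.

Suppose now that $\mathbb A$ is not of gradient type. We construct a $V_1$-valued example, so we replace $V$ by $V_1$ and $A$ by its restriction. This does not change $\ker A$. By Lemma 2 and Proposition 4, applied to the restricted operator, the attainable vectors span $\operatorname{Im}A\ne0$.

Take an open ball $B\Subset\Omega$ and an attainable $P\ne0$. Proposition 6, with $\int F=1$ and $\varepsilon=1/2$, gives $u_0$ supported in $B$ with
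$$\mathbb Au_0=P\mu+g\mathcal L^n,\qquad\mu\ne0,\qquad g\in L^1(B;\operatorname{Im}A).$$
The open set $O=B\setminus\operatorname{supp}\mu$ has full Lebesgue measure in $B$. Proposition 7, applied to $-g$ on $O$, gives $u_1$ with $\mathbb Au_1=-g\mathcal L^n+\nu$.

The function $u=u_0+u_1$ is supported in $\overline B$ and satisfies $\|u\|_\omega<\infty$ and $\mathbb Au=P\mu+\nu$. This measure is nonzero, because $\mu$ and $\nu$ live on disjoint sets. It is concentrated on a $k$-null, $\mathcal H^h$-null set $Z$. For $v\in BV^k(\Omega;V)$ we have $|\mathbb Av|(Z\cap\Omega)=0$, so $\mathbb Au\perp\mathbb Av$. The stated identity and non-density follow. ∎

## 6. Proof of Theorem B

The lower bound holds because $\mathbb Av$ vanishes on $k$-null sets for every $v\in BV^k$. For the upper bound we use [DR, Theorem 1.1].

> If a vector measure $\nu$ satisfies $\mathcal A\nu=0$ for a homogeneous constant-coefficient operator $\mathcal A$, then $\frac{d\nu}{d|\nu|}\in\bigcup_{\eta\ne0}\ker\mathcal A(\eta)$ holds $|\nu|^s$-almost everywhere.

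Let $\mathbb B$ be elliptic, with real symbol $B=B(\eta)$. The homogeneous polynomial
$$\mathcal A(\eta)=\det(B^TB)\,\mathrm{Id}-B\operatorname{adj}(B^TB)B^T$$
has kernel $\operatorname{Im}B(\eta)$ for $\eta\ne0$; this annihilator is taken from [VS]. Apply this to $\mathbb B(u,f)=(\mathbb Au,D^kf)$, with $f$ scalar. For $\nu=(\mathbb Au,D^kf)$ we obtain
$$\frac{d\nu}{d|\nu|}=\big(A(b\otimes\eta^k),\,c\,\eta^k\big)\qquad|\nu|^s\text{-a.e.},\tag{12}$$
where $b\in V$, $c\in\mathbb R$ and the unit vector $\eta$ depend on the point.

**Step 1: Decomposition.** Consider the Lebesgue-null Borel sets $Z\subset\Omega$ such that $|\mathbb Au|\llcorner Z\ll|D^kf|$ for some $f\in BV^k(\mathbb R^n)$. Choose countably many disjoint such sets $Z_i$, with associated functions $f_i$, so that $|\mathbb Au|(\bigcup_i Z_i)$ is maximal. By maximality and the Lebesgue decomposition theorem,
$$\lambda=|\mathbb A^su|\llcorner\Big(\Omega\setminus\bigcup_iZ_i\Big)$$
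is singular to every $|D^kf|$. Lemma 1 gives $\lambda(\Omega)\le\mathfrak n(u)$.

**Step 2: Matching the singular part on the sets $Z_i$.** Apply (12) with $f=f_i$. The part of $Z_i$ where $c=0$ is $|D^kf_i|$-null, hence $|\mathbb Au|$-null. Put $g_i=b/c$ on the rest of $Z_i$, and $g_i=0$ elsewhere. By ellipticity, $b/c$ is uniquely and measurably determined by the two components in (12), and $|b|\le C|A(b\otimes\eta^k)|$. Hence $g_i\in L^1(|D^kf_i|;V)$ and
$$\mathbb Au\llcorner Z_i=A(g_i\otimes D^kf_i).$$

Approximate $g_i$ in $L^1(\Omega,|D^kf_i|)$ by $\varphi_i\in C_c^\infty(\Omega;V)$, and let $v=\sum_{i\le I}\varphi_if_i\in BV^k(\Omega;V)$. By the Leibniz rule,
$$\mathbb A^sv=\sum_{i\le I}A\big(\varphi_i\otimes(D^kf_i)^s\big).$$
Given $\varepsilon>0$, a large $I$ and sufficiently close approximations therefore yield
$$|\mathbb A^s(u-v)|(\Omega)\le\mathfrak n(u)+\varepsilon .\tag{13}$$

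**Step 3: Mollification.** We claim that every $z\in BV^{\mathbb A}(\Omega)$ satisfies
$$\operatorname{dist}(z,BV^k)\le2|\mathbb A^sz|(\Omega).\tag{14}$$
On $\mathbb R^n$, the mollifications of $z$ belong to $W^{k,1}$. The mollifications of $z$ and of the absolutely continuous part of $\mathbb Az$ converge in $L^1$. The singular part differs from its mollification by at most twice its mass. This proves (14) on $\mathbb R^n$.

Now let $k=1$ and let $\Omega$ be a bounded Lipschitz domain. Take a finite smooth partition of unity $\psi_i\ge0$ on $\overline\Omega$ with small supports. By the cone property, there are mollifiers $\varrho_i$ such that $x+t\operatorname{supp}\varrho_i\subset\Omega$ for all small $t>0$ and all $x\in\overline\Omega$ near $\operatorname{supp}\psi_i$. Extend $\psi_iz$ by zero. The functions
$$z_{i,t}(x)=\int(\psi_iz)(x+ty)\,\varrho_i(y)\,dy$$
are smooth on $\overline\Omega$, and this averaging commutes with $\mathbb A$ in $\Omega$. Since $\mathbb A^s(\psi_iz)=\psi_i\mathbb A^sz$, the preceding argument gives
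$$\limsup_{t\to0}\|\psi_iz-z_{i,t}\|_{BV^{\mathbb A}(\Omega)}\le2\int\psi_i\,d|\mathbb A^sz| .$$
Summing over $i$ proves (14).

Applying (14) to $z=u-v$ and using (13) proves the upper bound.

**Step 4: Optimality on $\mathbb R^n$.** Let $A$ be noninjective. Take $u$ from Theorem A and put $u_t(x)=t^{k-n}u(x/t)$. Dilations preserve $k$-null sets, so $\mathfrak n(u_t)=|\mathbb Au_t|(\mathbb R^n)=\mathfrak n(u)>0$. Also $\|u_t\|_{L^1}\to0$ as $t\to0$. Comparing with $v=0$ shows that $\operatorname{dist}(u_t,BV^k)/\mathfrak n(u_t)\to1$.

Next take $u$ from Proposition 6, with $P\ne0$ and with $\mu\neq0$ carried by a $k$-null set $Z$. Then $\mathfrak n(u)=|P|\mu(Z)$. For $v\in BV^k(\mathbb R^n;V)$, the measure $\mathbb A(u-v)$ gives the value $P\mu(Z)$ to $Z$. It gives the value $0$ to $\mathbb R^n$, as one sees by testing with dilated cutoffs. Its total variation is therefore at least $2\mathfrak n(u)$. ∎

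## 7. Sharpness of (1) and proof of Corollary C

If $u$ has compact support and $D^{k-1}u$ is Lipschitz, then $u\in BV^k$. So the first $o$ in (1) cannot be replaced by $O$. The following standard density argument shows the same for the second.

**Proposition 8.** *Let $\|u\|_\omega<\infty$, and let $\nu=\mathbb Au$ be a finite measure on $\mathbb R^n$. Then $|\nu|\ll\mathcal H^{h_0}$, where $h_0(r)=r^{n-1}\omega(r)$.*

*Proof.* Let $x$ be a $|\nu|$-Lebesgue point of $d\nu/d|\nu|$. Take a cutoff $\varphi$ with $\mathbf 1_{B_r(x)}\le\varphi\le\mathbf 1_{B_{2r}(x)}$ and $|\nabla\varphi|\le2/r$. One integration by parts against $D^{k-1}u-D^{k-1}u(x)$ gives $|\int\varphi\,d\nu|\le Ch_0(r)$. By the Lebesgue point property, for all small $r$,
$$|\nu|(B_r(x))\le Ch_0(r)+2^{-n-1}|\nu|(B_{2r}(x)).$$
Since $h_0(2r)\le2^nh_0(r)$, the ratio $d(r)=|\nu|(B_r(x))/h_0(r)$ satisfies $d(r)\le C+\frac12d(2r)$. It is therefore bounded as $r\to0$.

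So $|\nu|$ is concentrated on the union over $i\in\mathbb N$ of the sets
$$\{x:\ |\nu|(B_r(x))\le i\,h_0(r)\text{ for all }r<1/i\}.$$
By the definition of Hausdorff measure, every $\mathcal H^{h_0}$-null subset of one of these sets is $|\nu|$-null. ∎

**Proof of Corollary C.** Here $k=1$, $V=\mathbb R^n$, and $A(a\otimes b)=a\odot b$. This operator is elliptic and $A$ is not injective. Part 1 is Theorem B.

For part 2, apply Theorem A with $\omega(r)=r^\alpha$, or with $\omega(r)=1/\log(1/r)$ near zero. In both cases take $h(r)=r^{n-1}\omega(r)/\log(1/r)$ near zero. This gives the upper bounds on the dimension. Proposition 8 gives the lower bounds and their optimality, since its proof applies to any concave modulus of continuity.

For part 3, it suffices by Proposition 6 and a normalization to show that $a\odot b$ is attainable.

If $a$ and $b$ are parallel, choose a unit vector $t\perp b$, and set
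$$K=a\otimes t-t\otimes a,\qquad q(\eta)=t\cdot\eta,\qquad\xi=b .$$
Then $K\in\ker A$ and $\langle q,K\rangle=a$, so Proposition 4 applies.

If $a$ and $b$ are independent, we use the alternation idea of [LN]. Write a given linear form as $\Theta=\Theta_1+\Theta_2$ with $\Theta_1(b)=\Theta_2(a)=0$. Take two independent fair signs $\beta_1,\beta_2$, with directions $b$ and $a$ respectively, and set
$$\rho=(1+\beta_1)(1+\beta_2),\quad M=\beta_1\,a\otimes b+(1+\beta_1)\beta_2\,b\otimes a,\quad\Phi=\beta_1\Theta_1+\beta_2\Theta_2 .$$
This is a block with $AM=(\rho-1)\,a\odot b$ and with $\Phi=\Theta$ on $\{\rho>0\}$. So (3) holds with both errors equal to zero. ∎
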